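# Permanent double-well chimeras in a ring of bistable FitzHugh–Nagumo oscillators with nonlocal interaction: existence and sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a ring of nonlocally coupled FitzHugh–Nagumo elements which are bistable and do not oscillate on their own. We prove that, for suitable coupling, double-well chimeras are attractors of every sufficiently large ring and can contain of order $\sqrt N$ different mean frequencies. For the time-scale parameter $\varepsilon\ge 1/5$ we determine their whole region of existence within the bistable regime: such a coupling exists if and only if the recovery parameter $\gamma$ exceeds $\varepsilon$.

## Introduction

In a chimera state, an ensemble of identical elements splits into coherence and incoherence clusters [1, 2]. The theory of these states mostly concerns infinitely many phase oscillators (see, for example, the review [3]). In finite rings, simulations show both transient [4] and persistent [5] chimeras. Proofs for finite networks are available for weak chimeras, which are defined through mean frequencies, in small or modular networks of phase oscillators [6, 7].

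Shepelev, Vadivasova, Strelkova and Anishchenko [8] found a different structure numerically in a ring of $300$ bistable FitzHugh–Nagumo (FHN) elements. Its coherence clusters rest in the two wells, while the elements between them keep switching from one well to the other. They reported it for a narrow parameter range, concluded that it requires stable foci close to the onset of self-sustained oscillations, and left its mechanism open. Such structures are now called double-well chimeras. To our knowledge, later work on them has also been numerical [9, 10].

In this paper we prove that the ring of [8] has double-well chimeras of infinite lifetime, and we find where they exist. For $\varepsilon=0.2$, the value used in [8], they exist for every $\gamma>0.2$ in the bistable regime and for no $\gamma\le0.2$. The mechanism has three parts. A wall between two coherence clusters is pinned. Near the wall, the coupling gives each element a stable cycle in addition to its two wells. The gradient of the mean field across the wall then separates the frequencies of these cycles.

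Several ingredients come from earlier work. Multistability induced by a mean field is a known route to chimeras and solitary states [11, 12]. Discontinuous pinned fronts of scalar nonlocal equations go back to [13]. We also use algebraic curves without contact [14], rotated vector fields [15], and trapping regions with frequency intervals, as in [7]. The Lyapunov function in Theorem 1 is of a classical type [16, 17]. Our main result is Theorem 2.

## 1. System under study

The ring is described by

$$
\varepsilon\dot x_i=x_i-\frac{x_i^3}{3}-y_i+\frac{\sigma}{2P}\sum_{k=i-P}^{i+P}(x_k-x_i),\qquad \dot y_i=\gamma x_i-y_i-\beta, \tag{1}
$$

with indices modulo $N$, $\varepsilon,\gamma>0$ and $\sigma\ge0$. We put

$$
a=1-\sigma,\qquad q=a-\gamma,\qquad \nu=\gamma-\varepsilon,\qquad (Kx)_i=\frac1{2P}\sum_{0<|k-i|\le P}x_k ,
$$

and rename $y_i+\beta$ as $y_i$. Each element then obeys

$$
\varepsilon\dot x=ax-\frac{x^3}{3}-y+I,\qquad \dot y=\gamma x-y, \tag{2}
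$$

driven by the current $I_i=\sigma(Kx)_i+\beta$.

For constant $I$ we call Eq. (2) the *effective element*. Its forward orbits are bounded, because $\varepsilon x^2+y^2/\gamma$ decreases outside a compact set. Eliminating $y$ gives

$$
\varepsilon\ddot x+(x^2-a+\varepsilon)\dot x+G(x)=I,\qquad G(x)=\frac{x^3}{3}-qx. \tag{3}
$$

If $q>0$ and $I=0$, the wells lie at $\pm x_0$, where $x_0=\sqrt{3q}$. In the variable $u=x/x_0$ and the time $t\sqrt{q/\varepsilon}$, Eq. (3) becomes

$$
u''+b(u^2-\mu)u'+u^3-u=J,\qquad b=3\sqrt{\frac q\varepsilon},\quad \mu=\frac{a-\varepsilon}{3q},\quad J=\frac{I}{qx_0}. \tag{4}
$$

The wells are linearly stable exactly when $\mu<1$. Changing $\sigma$ moves $(b,\mu)$ along the curve

$$
b^2(3\mu-1)=9\nu/\varepsilon . \tag{5}
$$

An uncoupled element corresponds to $a=1$, and its wells lie at $\pm X$, where $X=\sqrt{3(1-\gamma)}$. The bistable regime is defined by the following condition.

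**(Q)** For $\beta=0$, an uncoupled element has two linearly stable equilibria and no closed orbit.

Condition (Q) holds, for example, if $\gamma<\min\{1,\tfrac23+\tfrac29\varepsilon\}$. This includes the point $\varepsilon=0.2$, $\gamma=0.7$ of [8]. To see it, note that for $a=1$ the inequality means $\mu<1-b^{-2}$. For $J=0$, the variable $z=u'+u/b$ satisfies

$$
z'=-\big[b(u^2-\mu)-b^{-1}\big]z+(1-\mu-b^{-2})u .
$$

Hence the quadrants $uz>0$ are forward invariant. A closed orbit enters one of them where $|u|$ is maximal, so it lies there entirely. Averaging $z'/z$ gives $\langle u^2-\mu\rangle>0$, so every closed orbit is attracting and surrounds a single well. But an orbit near that well would then tend in backward time to a closed orbit, which is impossible.

## 2. Regimes in the $(\varepsilon,\gamma)$ parameter plane. Statement of the results

**Theorem 1.** *If $\gamma\le\varepsilon$, every trajectory of Eq. (1) converges to an equilibrium, for all $N,P,\sigma,\beta$.*

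*Proof.* The function

$$
\mathcal L=\sum_i\Big(\frac{x_i^4}{12}-\frac{qx_i^2}{2}-\beta x_i\Big)-\frac\sigma2\,x\cdot Kx+\frac{|\gamma x-y|^2}{2\gamma}
$$

is coercive, and Eq. (2) gives $\dot{\mathcal L}=-(\varepsilon-\gamma)|\dot x|^2-|\ddot y|^2/\gamma$. On a limit set, $y$ is bounded and $\ddot y=0$, so $y$ and $x$ are constant. The equilibria are finite in number, since their equations express each $x_i^3$ as an affine function of $x$. A limit set is connected, so it is one point. ∎

To describe the chimeras, place an even number of *walls* at half-integer positions on the ring. The sites within distance $\delta P$ of a wall form its *layer*. The arcs between the layers are the *coherence clusters*. A *sign pattern* assigns alternating signs to these clusters and an arbitrary sign to each layer site.

Let $n_i(t)$ count the passages of $x_i$ from below $-x_0$ to above $x_0$ up to time $t$. The *frequency interval* of element $i$ lies between the lower and upper limits of $2\pi n_i(t)/t$ as $t\to\infty$. By an attractor we mean the maximal invariant set of a trapping region.

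**Theorem 2.** *Let $\varepsilon\ge1/5$ and $\gamma>\varepsilon$, and assume (Q). There is an open interval of coupling strengths $\sigma$, for each of which there are $L,\beta_0>0$ and an analytic function $\omega(I)>0$ with the following property.*

*For every $0<r<1/(2L)$ there are $\delta,c,C,N_0>0$ such that the following holds for $N\ge N_0$, $P=\lfloor rN\rfloor$ and $|\beta|\le\beta_0$. Choose walls at least $LP$ apart and any sign pattern. Then Eq. (1) has a stationary state $x^*$ with these signs and with currents $I_i^*$. For **every** set $S$ of $n\ge1$ layer sites there is an attractor whose basin contains a ball of radius $c$ in the maximum norm. All trajectories in this basin satisfy:*

1. *Each element $i\notin S$ eventually stays in its well, and $\limsup_{t\to\infty}|x_i-x_i^*|\le Cn/N$. Inside the coherence clusters, $|x^*_{i+1}-x^*_i|\le C/N$.*
2. *Each element $i\in S$ switches between the wells forever. Its frequency interval lies within $Cn/N$ of $\omega(I_i^*)$.*

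*Moreover, each layer contains a block of at least $cN$ consecutive sites, independent of $S$, in which*

$$
|\omega(I_i^*)-\omega(I_j^*)|\ge\frac{c|i-j|-C}{N}. \tag{6}
$$

Thus two switching elements of a block have disjoint frequency intervals if they are more than $C'n$ sites apart, where $C'$ is independent of $N$. Taking $S$ evenly spaced in the blocks gives the first two statements below. Counting the choices of signs and of $S$ gives the third.

**Corollary.** *With positive constants $c',C''$ independent of $N$, the ring has:*

- *chimeras with at least $c'\sqrt N$ switching elements whose frequency intervals are pairwise disjoint within each layer;*
- *for every small $\rho>0$, chimeras with $\lfloor\rho N\rfloor$ switching elements, in which at most a fraction $C''\rho$ of the switching pairs in a layer can be frequency locked;*
- *at least $3^{c'N}$ coexisting attractors of the type described in Theorem 2.*

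The proof occupies Sections 3–5. From now on $\nu>0$.

## 3. Oscillations of a single element in the field of the ring

We first show that the effective element can have a cycle while both of its wells are still stable. Write $\eta=1-\mu$ and $p=u'$.

**Lemma 1.** *Let $0<\eta<1/8$ and $b^2\eta\le\frac78(1-8\eta)$. Then Eq. (4) with $J=0$ has a closed orbit $\Gamma_0$ which surrounds all three equilibria, reaches $|u|\ge\sqrt2$, and attracts all orbits outside it.*

*Proof.* Put $\alpha=9\eta/7<1/6$, $\kappa=b(1-\alpha)$, $w=1-u^2/2$, and

$$
V=p^2-wu(u+\kappa p),\qquad \Lambda=\{V\le0,\ |u|\le\sqrt2\}.
$$

The set $\Lambda$ is a filled figure eight with its node at the saddle and the wells in its interior. On its boundary, for $0<|u|<\sqrt2$, the quantity $d=1+\kappa p/u$ equals $p^2/(wu^2)$. Hence $d>0$ and $\kappa^2wd=(1-d)^2$. Differentiating along Eq. (4) and using $V=0$, we obtain

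$$
V'=\frac{bp^2}{d}\Big[(d+1)(\alpha-\eta)+(1-w)\big((1-3\alpha)d-2\alpha\big)\Big].
$$

With $d_0=2\alpha/(1-3\alpha)<1$, this reads

$$
V'=\frac{bp^2(1-3\alpha)}{d}\Big[\frac{(d+1)d_0}{9}-(1-w)(d_0-d)\Big]. \tag{7}
$$

We claim that

$$
(1-d_0)^2\ge\tfrac49\kappa^2d_0 . \tag{8}
$$

This is equivalent to $(1-5\alpha)^2\ge\frac87b^2\eta\,(1-\alpha)^2(1-3\alpha)$. By hypothesis $\frac87b^2\eta\le1-8\eta\le1-6\alpha$, and for $0<\alpha<1/6$

$$
(1-5\alpha)^2-(1-6\alpha)(1-\alpha)^2(1-3\alpha)=\alpha(1-12\alpha+45\alpha^2-18\alpha^3)>0 .
$$

So (8) holds.

The bracket in (7) is clearly positive for $d\ge d_0$. For $d<d_0$, inequality (8) gives $w\ge4d_0/(9d)$, and therefore

$$
(1-w)(d_0-d)\le\frac{13d_0}{9}-d-\frac{4d_0^2}{9d}\le\frac{d_0}{9}.
$$

The bracket is again positive. Hence no orbit enters the interior of $\Lambda$.

The stable direction of the saddle is $p=-su$, where $s>0$ and $s^2+b\mu s=1$. Along it, $V=s(\kappa-b\mu)u^2+o(u^2)<0$, because $\alpha>\eta$. So near the saddle both stable separatrices lie in the interior of $\Lambda$.

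Consequently, the limit set of an orbit starting far away contains no equilibrium. By the Poincaré–Bendixson theorem it is a closed orbit $\Gamma_0$ surrounding $\Lambda$. If the starting point lies outside a bounded absorbing set, then $\Gamma_0$ is the outermost closed orbit and attracts its whole exterior. ∎

**Choice of the coupling.** Let $\eta\in(0,1/8)$ be the unique solution of

$$
\frac{7(1-8\eta)(2-3\eta)}{8\eta}=\frac{9\nu}{\varepsilon},\qquad\text{and put}\qquad b_0^2=\frac{7(1-8\eta)}{8\eta},\quad a_0=\gamma+\frac{\varepsilon b_0^2}{9}. \tag{9}
$$

By (5), the effective element with $a=a_0$ has $b=b_0$ and $\mu=1-\eta$, so Lemma 1 applies.

Moreover, $a_0<1$. Otherwise, by (5) and (Q), the uncoupled element would have $b\le b_0$ and $0<1-\mu\le\eta$. Lemma 1 would then give it a closed orbit, contrary to (Q). Thus $\sigma_0=1-a_0$ is positive.

Incoherence requires that the frequency of the cycle depend on the current.

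**Lemma 2.** *There are open intervals of $a$, arbitrarily close to $a_0$, with the following property. For some $I_0>0$, the effective element has an analytic family of hyperbolic stable cycles $\Gamma(I)$, $|I|\le I_0$, close to $\Gamma_0$. Their frequency satisfies $\omega'(I)\neq0$ for $0<|I|\le I_0$.*

*Proof.* We continue the cycle analytically down to $a=\varepsilon$, where its frequency can be calculated.

*Step 1: $\gamma<a\le a_0$.* Along the curve (5) we have $\mu>7/8$ and

$$
\partial_b\big[b(u^2-\mu)\big]=u^2+\mu-\tfrac23>0 .
$$

Thus Eq. (4) is a family of rotated vector fields. For $J=0$ and $b\le b_0$, the exterior of $\Gamma_0$ is forward invariant and contains no equilibrium.

Let $\Gamma_0$ pass through $(0,v_0)$, $v_0>0$. For $v\ge v_0$, the orbit from $(0,v)$ next meets the line $u=0$ at a point $(0,-\Pi(v,b))$. By symmetry it is closed exactly when $\Pi=v$. The rotation gives $\partial_b\Pi<0$, and Lemma 1 gives $\Pi(v,b_0)<v$ for $v>v_0$.

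As $b\to0$ we have $\mu\to\infty$. The energy $p^2/2+u^4/4-u^2/2$ grows in the strip $u^2<\mu$, and on the edge of the strip it exceeds $v^2/2$ once $\mu$ is large. Hence $\Pi(v,b)>v$ for small $b$.

So for each $v\ge v_0$ there is exactly one $b=B(v)\in(0,b_0]$ for which the orbit closes. By the implicit function theorem, the closing value $B(v,J)$ and the period $T(v,J)$ are analytic in a connected neighborhood of the half-line $\{v\ge v_0,\ J=0\}$.

Since $B(v)<B(v_0)$ for $v>v_0$, analyticity gives $B_v<0$ for $v$ slightly above $v_0$. This is equivalent to $\Pi_v<1$, so these cycles are hyperbolic and stable.

Where $B_v\ne0$, the derivative of the period with respect to $J$ at fixed $b$ is $\Delta/B_v$, with $\Delta=B_vT_J-B_JT_v$. It suffices to prove that $\Delta\not\equiv0$. Then some Taylor coefficient in $J$ of this derivative is a nonzero analytic function of $b$ just below $b_0$. Away from its zeros, $\omega$ is a nonconstant analytic function of $I$, and the lemma follows.

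*Step 2: $\varepsilon<a\le\gamma$.* Here $xG(x)>0$ for $x\ne0$. By Liénard's theorem [18], Eq. (3) with $I=0$ has exactly one closed orbit. We check that it is hyperbolic. Put

$$
f=x^2-a+\varepsilon,\qquad F(x)=\int_{\sqrt{a-\varepsilon}}^{x}G,\qquad E=\tfrac\varepsilon2\dot x^2+F .
$$

Then $F$ has the sign of $f$, and $\dot E=-f\dot x^2$. The minimum of $E$ on the orbit is attained on entering the strip $f<0$, where $F=0$ and $\dot x\neq0$. So $E>0$. The identity $\oint\dot E/E\,dt=0$ now gives $\oint f\,dt=\oint fF/E\,dt>0$, which proves hyperbolicity.

These cycles therefore extend to one analytic family over a connected neighborhood of $(\varepsilon,\gamma]\times\{0\}$ in the $(a,I)$ plane. For $a$ slightly above $\gamma$ they have small $b$ and large $v$, so they belong to the family of Step 1. It remains to show that their period depends on $I$ when $a$ is close to $\varepsilon$.

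*Step 3: $a=\varepsilon+h$ with $h$ small.* Put $x=\sqrt h\,Y$ and $I=\sqrt h\,\nu Y_0$, with $0\le Y_0\le1/2$. Eq. (3) becomes

$$
\varepsilon\ddot Y+\nu(Y-Y_0)=-h\Big(1+\frac d{dt}\Big)\Big(\frac{Y^3}{3}-Y\Big). \tag{10}
$$

First-order averaging gives a hyperbolic cycle $Y=Y_0+A\cos\omega t+O(h)$, with $A^2=4(1-Y_0^2)$ and $\omega^2=\nu/\varepsilon+O(h)$. By (10), its second and third harmonics have amplitudes proportional to $hY_0A^2$ and $hA^3$, up to $O(h^2)$. The constants of proportionality are nonzero and depend only on $\varepsilon,\gamma$. The sum of the higher harmonics is $O(h^2)$ in $C^2$.

On any periodic orbit, Eq. (2) gives $\varepsilon\langle\dot x^2\rangle=\langle x\dot y\rangle$. In terms of the Fourier coefficients $\hat Y_l$ this is the exact identity

$$
\sum_{l\ge1}l^2\Big(\varepsilon-\frac{\gamma}{1+l^2\omega^2}\Big)|\hat Y_l|^2=0 .
$$

For small $h$ the weights with $l\ge2$ are positive. Hence

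$$
\frac{\gamma}{1+\omega^2}-\varepsilon=h^2\big(c_2Y_0^2A^2+c_3A^4\big)+O(h^3),\qquad c_2,c_3>0 .
$$

The bracket is a polynomial in $Y_0$ which is positive at $0$ and vanishes at $1$, so it is not constant. Therefore $\omega$ depends on $I$, and $\Delta\not\equiv0$. ∎

## 4. Stability of the wall between coherence clusters

Stability of each element in its own well does not imply stability of a wall, because the elements may begin to oscillate collectively. We show that this is excluded by the explicit condition

$$
\theta:=\Big(\mu-\frac13\Big)\int_1^{X/x_0}\frac{du}{u^2-\mu}<1 . \tag{11}
$$

Let $\mathcal K f(s)=\frac12\int_{s-1}^{s+1}f$ be the continuum version of $K$.

**Lemma 3.** *Let $\gamma<a<1$ and $\mu<1$. There is an odd nondecreasing function $m$, Lipschitz on $s>0$, such that*

$$
G(m)=\sigma\mathcal Km\quad(s\ne0),\qquad m(0+)=x_0,\qquad m(+\infty)=X .
$$

*If (11) holds, there is also an even function $W$, nonincreasing in $|s|$ and bounded above and below by positive constants, such that*

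$$
(m^2-a+\varepsilon)W-\sigma\mathcal KW=\sigma . \tag{12}
$$

*Proof.* The function $G$ maps $[x_0,X]$ increasingly onto $[0,\sigma X]$, and its inverse $\Phi$ is Lipschitz. Consider odd nondecreasing functions whose values on $s>0$ lie in $[x_0,X]$. For such functions and $s>0$,

$$
\mathcal Km(s)=\tfrac12\int_{|s-1|}^{s+1}m .
$$

So the map $m\mapsto\Phi(\sigma\mathcal Km)$, extended oddly, preserves this class and its order on $s>0$. The iterates of $X\operatorname{sign}s$ decrease on $s>0$ to a fixed point. It is Lipschitz there because $\mathcal Km$ is. Also $m(0+)=\Phi(0)=x_0$, and its limit at infinity solves $G(m)=\sigma m$, so it equals $X$.

Put $D=m^2-a+\varepsilon\ge(1-\mu)x_0^2>0$. Let $\varphi\ge0$ be the derivative of $m$ away from the jump, and let $H=(\mathcal Km)'\ge0$. Then

$$
H=\mathcal K\varphi+x_0\mathbf 1_{|s|<1},\qquad \frac{\sigma H}{D}=\varphi+\frac{\nu\varphi}{D},\qquad \int_{\mathbb R}\frac{\nu\varphi}{D}\,ds=2x_0\theta . \tag{13}
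$$

The first identity accounts for the jump $2x_0$. The second is the derivative of the front equation, since $G'(m)=D+\nu$. The third follows by substituting $u=m/x_0$ and using $\nu=(\mu-\frac13)x_0^2$.

Define

$$
\psi_0=1,\qquad \psi_{l+1}=\mathcal K(\sigma\psi_l/D),\qquad \ell_l=\int_{\mathbb R}\frac{\sigma\psi_lH}{D}\,ds .
$$

The numbers $\ell_l$ are finite and nonnegative. Each $\psi_l$ is nonnegative, even and nonincreasing in $|s|$, since both multiplication by $1/D$ and $\mathcal K$ preserve these properties. The symmetry of $\mathcal K$ and (13) give

$$
\int\psi_{l+1}\varphi=\ell_l-2x_0\psi_{l+1}(0),\qquad \int\psi_{l+1}\frac{\nu\varphi}{D}\le2x_0\theta\,\psi_{l+1}(0).
$$

Adding these, we get

$$
\ell_{l+1}\le\ell_l-2x_0(1-\theta)\psi_{l+1}(0).
$$

Hence $\sum_l\psi_l(0)<\infty$, and $\psi=\sum_l\psi_l$ is bounded. It satisfies $\psi=1+\mathcal K(\sigma\psi/D)$, so $W=\sigma\psi/D$ solves (12). ∎

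**Lemma 4.** *If $\varepsilon\ge1/5$, condition (11) holds at $a=a_0$.*

*Proof.* Put $g=1-8\eta$, so that $b_0^{-2}=(1-g)/(7g)$. By (5),

$$
\frac{X^2}{x_0^2}=\frac{9(1/\varepsilon-1)}{b_0^2}-(2-3\eta).
$$

Consequently

$$
g^2\frac{X^2}{x_0^2}\le\frac{36}{7}g(1-g)-\frac{13}{8}g^2\le\frac{2592}{2653}<1 . \tag{14}
$$

So we may replace the upper limit in (11) by $1/(1-8\eta)$. The substitution $u=1/(1-\eta z)$ gives

$$
\theta\le\Big(\frac23-\eta\Big)\mathcal I(\eta),\qquad \mathcal I(\eta)=\int_0^8\frac{dz}{Z},\qquad Z=1+(1-\eta)z(2-\eta z).
$$

For $0\le\eta\le1/8$ we have $Z_{\eta\eta}=2z^2$ and

$$
Z_\eta^2=z^2(2+z-2\eta z)^2\ge z^2(1+2z)\ge z^2Z .
$$

Thus $1/Z$, and with it $\mathcal I$, is convex in $\eta$. The end values are

$$
\mathcal I(0)=\tfrac12\ln17<1.42,\qquad \mathcal I(1/8)=\sqrt{8/7}\,\ln(\sqrt8+\sqrt7)<1.82 .
$$

Therefore $\theta\le(\frac23-\eta)(1.42+3.2\eta)<0.99$. ∎

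The inequalities $a<1$, $\mu<1$ and $\theta<1$ persist for $a$ near $a_0$. Lemma 2 thus provides an open interval of $\sigma=1-a$ on which the conclusions of Lemmas 2 and 3 hold together. We fix $\sigma$ in this interval.

## 5. Chimera structures in the finite ring

We now prove Theorem 2. No constant below depends on $N$, on the positions of the walls, on the sign pattern or on $S$.

**The stationary state.** For a site $i$, let $s_i$ be its signed distance to the nearest wall divided by $P$, and put $W_i=W(s_i)$. In the coherence clusters let $\bar x_i=\pm|m(s_i)|$, and in the layers let $\bar x_i=\pm x_0$, with the prescribed signs. We compare the discrete equations with those of Lemma 3. There are three errors.

- Replacing $\mathcal K$ by $K$ costs $O(1/P)$, since $m$ and $W$ have bounded variation.
- Joining neighboring walls costs an amount which tends to zero as $L\to\infty$, since $m$ and $W$ have limits at infinity.
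- The layer values change $K\bar x$, $G(\bar x_i)$ and $\bar x_i^2$ by $O(\delta+1/P)$.

Hence, for large $L,P$ and small $\delta,|\beta|$, the residual $G(\bar x)-\sigma K\bar x-\beta$ is as small as we wish in the maximum norm. Moreover,

$$
(\bar x_i^2-a+\varepsilon)W_i-\sigma(KW)_i\ge\tfrac34\sigma .
$$

The Jacobian $\operatorname{diag}(\bar x_i^2-q)-\sigma K$ of the stationary equations has nonpositive off-diagonal entries. Since $\nu>0$, it maps $W$ to a vector with entries at least $\frac34\sigma$. By the maximum principle, its inverse has maximum norm at most $4W(0)/(3\sigma)$.

The contraction principle now gives a stationary state $x^*$ close to $\bar x$. It has the prescribed signs and satisfies

$$
|x_i^*|\ge0.9x_0,\qquad (x_i^{*2}-a+\varepsilon)W_i-\sigma(KW)_i\ge\tfrac12\sigma . \tag{15}
$$

In the layers $I_i^*=G(x_i^*)$ is small, so we may assume that $|I_i^*|\le I_0$ there. These requirements fix $L$ and $\beta_0$ independently of $r$.

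Neighboring currents differ by $O(1/P)$, and $G'$ is bounded below for $|x|\ge0.9x_0$. This gives $|x_{i+1}^*-x_i^*|\le C/N$ inside the coherence clusters. From here on the constants may depend on $r$.

**The resting elements.** Let $M$ be the restriction of $\operatorname{diag}(x_i^{*2}-a+\varepsilon)-\sigma K$ to the sites outside $S$. This matrix is symmetric and uniformly bounded. By the Perron–Frobenius theorem, its lowest eigenvalue has a nonnegative eigenvector. Pairing that vector with $W$ and using (15), we see that all eigenvalues of $M$ are at least $\sigma/(2W(0))$.

On these sites, the deviations $\xi=x-x^*$ and $\zeta=y-\gamma x^*$ satisfy

$$
\varepsilon\dot\xi=(\varepsilon-M)\xi-\zeta+O\big(\|\xi\|_\infty^2+n/N\big),\qquad \dot\zeta=\gamma\xi-\zeta, \tag{16}
$$

as long as the elements of $S$ and $\xi$ remain in a fixed bounded set.

An eigenvalue $\lambda_M$ of $M$ gives a $2\times2$ block of the linear part with trace $-\lambda_M/\varepsilon$ and determinant $(\lambda_M+\nu)/\varepsilon$. These blocks lie in a compact family of stable matrices. So the linear flow decays exponentially in the Euclidean norm, uniformly in $N$.

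The same is true in the maximum norm. Indeed, along the linear flow,

$$
\|K\xi(t)\|_\infty\le(2P)^{-1/2}\|\xi(t)\|_2\le Ce^{-\lambda t}(N/P)^{1/2}\|(\xi,\zeta)(0)\|_\infty
$$

for some $\lambda>0$, and $N/P$ is bounded. By (15), each site is a uniformly stable two-dimensional system driven by $\sigma K\xi$.

Suppose that the initial deviations are at most $c$, and that $c$ and $n/N$ are small. Applying variation of constants to (16), and decreasing $\lambda$, we obtain

$$
\|(\xi,\zeta)(t)\|_\infty+\max_i|I_i(t)-I_i^*|\le C\big(ce^{-\lambda t}+n/N\big). \tag{17}
$$

**The switching elements.** For $i\in S$, introduce Floquet coordinates near the cycle $\Gamma(I_i^*)$, namely a phase $\vartheta_i$ and a normal deviation $R_i$. Uniformly for $|I_i^*|\le I_0$,

$$
\dot R_i=-\lambda_iR_i+O\big(R_i^2+|I_i-I_i^*|\big),\qquad \dot\vartheta_i=\omega(I_i^*)+O\big(|R_i|+|I_i-I_i^*|\big), \tag{18}
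$$

with $\lambda_i$ bounded below by a positive constant. If $|R_i(0)|\le c$, then $|R_i(t)|$ also obeys a bound of the form (17).

We choose $c$ small and then $\delta$ much smaller. Since $n/N=O(\delta)$, the elements of $S$ never leave the neighborhoods of their cycles. Hence (17) and (18) hold for all $t\ge0$.

It also follows that the set $\{\|(\xi,\zeta)\|_\infty\le c,\ \max_{i\in S}|R_i|\le c\}$ is mapped into its interior at all sufficiently large times. It is therefore a trapping region, and its size does not depend on $N$.

Statement 1 of the theorem follows from (17). Each turn of $\vartheta_i$ produces one passage from below $-x_0$ to above $x_0$, because $\Gamma_0$ reaches $|u|\ge\sqrt2$. Averaging the second equation in (18) gives statement 2.

**The frequency profile.** Take sites $i<j$ of one layer, with the positive cluster on the right; the other orientation is symmetric. Then

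$$
I_j^*-I_i^*=\frac{\sigma}{2P}\Big[\sum_{l=i}^{j-1}\big(x^*_{l+P+1}-x^*_{l-P}\big)+x_i^*-x_j^*\Big]\ge\frac{\sigma}{2P}\big[x_0(j-i)-C\big], \tag{19}
$$

because the sites $l+P+1$ and $l-P$ lie in opposite coherence clusters.

If the current at the center of the layer is nonnegative, (19) gives $I_i^*\ge\sigma x_0\delta/8$ throughout the last quarter of the layer, for large $N$. Otherwise $I_i^*\le-\sigma x_0\delta/8$ throughout the first quarter. On the corresponding interval of currents, $|\omega'|$ is bounded below by Lemma 2. Together with (19), this proves (6) on that quarter. ∎

## Conclusion

Double-well chimeras are attractors of the finite FHN ring, and their basins contain balls whose radius does not shrink as $N$ grows. For $\varepsilon\ge1/5$ and small $\beta$, a coupling that sustains them exists at every point of the bistable regime with $\gamma>\varepsilon$, and at no point with $\gamma\le\varepsilon$.

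The two conditions proposed in [8] are therefore unnecessary once $\sigma$ is adapted to $\gamma$. For $\varepsilon=0.2$, formula (9) gives $\sigma_0\approx0.03$ at $\gamma=0.7$ and $\sigma_0\approx0.64$ at $\gamma=0.3$. In the second case the uncoupled element has two stable nodes and is far from the oscillation threshold $\gamma\approx0.718$ reported in [8]. What the construction needs is a large cycle of the *effective* element, and the coupling itself creates that cycle.

The result has three limitations.

- The assumption $\varepsilon\ge1/5$ enters only through (14). For smaller $\varepsilon$, the bound $gX/x_0<1$ still holds when $\gamma$ is close to $\varepsilon$, since then $g\to0$. So the threshold remains sharp, but we do not cover the whole bistable range of $\gamma$.
- The constants $L$ and $\beta_0$ and the length of the interval of $\sigma$ are not estimated. In particular, the simulated trajectory of [8], with $\gamma=0.7$ and $\sigma=0.34$, is not covered.
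- All elements of a layer may switch, but separation of frequencies is proved only when the switching elements are interspersed with resting ones. Whether the motion on these attractors is chaotic remains open.
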